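\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\renewcommand{\O}{\mathscr{O}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bos}{\mathrm{bos}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
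\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\title{Toric superschemes over an arbitrary base and their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that toric superschemes over an arbitrary base superscheme form a category equivalent to a category of decorated fans. This extends Jankowski's classification of homologically regular toric supervarieties over $\CC$ to all families, all morphisms and all characteristics. In positive characteristic the compatibility conditions between rays disappear and new kinds of rays appear. We determine exactly when Jankowski's flags suffice to recover a toric supervariety, and we construct fine moduli superschemes. We then show that every singularity type of finite type over $\ZZ$ occurs in the moduli of toric structures on $\AA^{1|q}$ with a fixed flag.
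\end{abstract}

\maketitle

\section{Introduction}

A toric variety is determined by its fan, and the same fan serves over every field and every base ring. In supergeometry the torus is replaced by a \textit{supertorus} $T$, whose even part is a central torus, and a \textit{toric supervariety} is a normal equivariant open embedding of a quotient $T/H$ by a purely odd subgroup. These objects move in continuous families, some of which have odd parameters. A complete classification should therefore describe the families as well as their members.

The subject was begun by Jankowski, who treated one odd dimension in \cite{J1} and arbitrary odd dimension over $\CC$ in \cite{J2}. He attaches to each ray $\rho$ of the fan a flag $V_{\rho,0}\supseteq V_{\rho,1}\supseteq\cdots$ in the odd part $V$ of $\Lie T$, ending at $\h=\Lie H$. We call such data a \textit{flagged fan}. His Theorem 1 uses flagged fans to classify the toric supervarieties satisfying a regularity condition $(HR_1)$, and his Theorem 2 gives an equivalence of categories for the smaller class with large orbits. He leaves open the description of morphisms beyond that class, and shows that the problem is wild without $(HR_1)$.

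In sections 2 and 3 we remove both hypotheses, together with the ground field. We decorate each ray by a subgroup of $T$ and a sequence of left ideals, almost all of them prescribed, in algebras which over a field are Clifford algebras (Definitions \ref{def:decoration}, \ref{def:decfan} and \ref{def:morphism}). The base in our main result need not be Noetherian or purely even, and $2$ need not be invertible on it.

\begin{theorem}\label{thm:main}
Let $S$ be any superscheme. The category of toric superschemes over $S$ is equivalent to the category of decorated fans over $S$, compatibly with base change.
\end{theorem}

Section 4 makes this explicit over a field $k$. Let $N$ be the coweight lattice, $u_\rho\in N$ the primitive generator of $\rho$, and $Q:V\to N_k$ the quadratic map $\theta\mapsto\theta^2$. Let $\ell(\rho)$ be the list of positive integers in which $n$ occurs $\dim V_{\rho,n-1}/V_{\rho,n}$ times. For each such list $\ell$ we give equations for an affine scheme $Z_\ell$ over $\ZZ$ (Definition \ref{def:Z}), and we write $\ell(J)=\sum_{j\in J}\ell_j$ for a set $J$ of indices.

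\begin{theorem}\label{thm:field}
A flagged fan over a field $k$ comes from a toric supervariety if and only if the following hold.
\begin{enumerate}
\item For every ray, $Q(V_{\rho,0})\subseteq ku_\rho$. If $Q(V_{\rho,0})\neq0$, then $Q(V_{\rho,1})=0$, exactly one entry of $\ell(\rho)$ equals $1$, and the other entries vanish in $k$.
\item If $k$ has characteristic $0$, then $Q(\sum_{\rho\in\sigma(1)}V_{\rho,0})\subseteq\sum_{\rho\in\sigma(1)}ku_\rho$ for every cone $\sigma$.
\end{enumerate}
The embeddings of $T/H$ with this flagged fan are then in bijection with $\prod_\rho Z_{\ell(\rho)}(k)$. There is more than one precisely when, for some $\ell=\ell(\rho)$, there are an index $i$ and a set $J$ of odd cardinality at least $3$ with
\begin{equation}\label{eq:window}
\ell(J)-\min_{j\in J}\ell_j\leq\ell_i<\ell(J).
\end{equation}
\end{theorem}

The $(HR_1)$ toric supervariety corresponds to the origin of this product, and Corollary \ref{cor:HR1} is the categorical form of \cite[Theorem 1]{J2}. Our conditions over $\CC$ are weaker than those of \cite{J2}. Examples \ref{ex:nonnormal} and \ref{ex:spinor} show that this is necessary: Lemmas 3.12 and 4.22 of that paper fail in general, so its lists omit some toric supervarieties.

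Finally, in section 5 we turn to moduli.

\begin{theorem}\label{thm:moduli}
Fix $T$ and $H$ over $S$, and a fan $\Sigma$. The functor of toric superschemes with open orbit $T/H$ whose fibers all have fan $\Sigma$ is represented by a disjoint union of separated, finitely presented $S$-superschemes.
\end{theorem}

\begin{theorem}\label{thm:murphy}
Every singularity type of finite type over $\ZZ$, in the sense of Vakil \cite{Vakil}, occurs on some $Z_\ell$. It therefore occurs in the ordinary moduli scheme of toric structures on some $\AA^{1|q}$, for the abelian supertorus $\GG_m\times\GG_a^{0|q}$ and a fixed flagged fan.
\end{theorem}

Several ideas are borrowed. Over $\CC$, the shape of the chart of a ray and the recovery of a cone from its rays are in \cite[Section 4.3]{J2}, in parallel with Klyachko's theory \cite{Klyachko}. Our notion of a family follows Wedhorn's for spherical spaces \cite{Wedhorn}. Clifford algebras are the usual tool for representations of supertori \cite{GSS}, our use of annihilating ideals is modeled on Hassett and Tschinkel \cite{HT}, and the retraction in Proposition \ref{prop:slice} is that of Bia{\l}ynicki-Birula \cite{BB}. Payne \cite{Payne} proved Murphy's law for toric vector bundles by varying the flags on many rays. In Theorem \ref{thm:murphy}, which we deduce from Vakil's theorem on sheaves, there is one ray and its flag does not move.

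\section{Supertori over a base}

\subsection{Conventions}
Superrings are commutative, and odd elements square to zero. A superring or superscheme is \textit{ordinary} if it is purely even, and $X_\bos\subseteq X$ is the ordinary scheme cut out by the odd functions. A \textit{subbundle} of a locally free module of finite rank is a submodule with locally free quotient. We use two consequences of Nakayama's lemma freely: a finitely presented flat module is locally free, and a map of locally free modules of finite rank which is injective on all fibers is the inclusion of a subbundle. When working locally on $S$ we write $S=\Spec R$.

A Noetherian local superring $A$, with ideal $\mathfrak j$ generated by its odd part, is \textit{regular} if $A/\mathfrak j$ is regular, $\mathfrak j/\mathfrak j^2$ is free over it, and $\gr_{\mathfrak j}A=\bigwedge(\mathfrak j/\mathfrak j^2)$. See \cite{Schmitt} and \cite[Section 5]{MZ} for equivalent forms. As in \cite{J2}, a Noetherian superscheme is \textit{normal} if it satisfies $(R_1)$ and $(S_2)$, depth being measured by even regular sequences.

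We fix dual lattices $N$ and $M$ of rank $d$, and write $T_N$ for the split torus with coweight lattice $N$. Cones in $N_\RR$ are rational, polyhedral and strongly convex, and $\sigma(1)$ is the set of rays of $\sigma$. The classical toric schemes over $\ZZ$ are denoted $X(\sigma)$ and $X(\Sigma)$; see \cite{CLS}.

\subsection{Coordinates and supertori}

\begin{definition}
Let $B=\bigoplus_{m\in M}B(m)$ be a graded $R$-superalgebra with an $R$-point $e$. \textit{Coordinates} on $B$ are even units $t_1,\dots,t_d$ whose weights form a basis of $M$, and odd elements $\xi_1,\dots,\xi_q$ of weight $0$, such that $t_j(e)=1$, $\xi_i(e)=0$ and $B=R[t_1^{\pm1},\dots,t_d^{\pm1}]\otimes\bigwedge(\xi_1,\dots,\xi_q)$.
\end{definition}

The monomials $t^m\xi_J$ then form a basis of $B(m)$, and the ideal $\n=(\xi_1,\dots,\xi_q)$ is independent of the coordinates. An even $f\in B(m)$ with $f(e)=1$ is congruent to $t^m$ modulo $\n$, so it is a unit. Hence elements $t'_j,\xi'_i$ with the required parities, weights and values at $e$ are again coordinates as soon as the linear parts of the $\xi'_i$ form a basis on each fiber.

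\begin{definition}
A \textit{supertorus} over $S$ is an affine group superscheme $T$ with a central closed subgroup $T_N$, such that $\O(T)$, graded by the action of $T_N$, has coordinates locally on $S$. A \textit{subtorus} is a closed subgroup which is a supertorus whose lattice is a direct summand $N'\subseteq N$. It is \textit{odd} if $N'=0$.
\end{definition}

Over $\CC$ these are the supertori and purely odd subgroups of \cite{J2}.

\begin{lemma}\label{lem:product}
Let $K\subseteq T$ be a subtorus. Locally on $S$ there are coordinates on $T$, adapted to a splitting $N=N''\oplus N'$, some of which restrict to coordinates on $K$. Let $W\subseteq T$ be the locus where these take the same values as at $e$. Then multiplication $W\times K\to T$ is an isomorphism.
\end{lemma}

\begin{proof}
The coordinates exist because the odd cotangent space of each fiber of $T$ at $e$ surjects onto that of $K$. Multiplication is $T_N$-equivariant and bijective on the odd tangent spaces of the fibers at $e$, so it pulls coordinates back to coordinates.
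\end{proof}

From now on $H\subseteq T$ is an odd subtorus. By the lemma, $T/H$ exists and is affine over $S$, and $B=\O(T/H)\subseteq\O(T)$ locally has coordinates. Any coordinates on $B$ extend to $\O(T)$.

Since $T_N$ is central, each $\O(T)(m)$ is a subcoalgebra. We write $C(m)$, or $C_T(m)$, for the dual algebra; its unit is evaluation at $e$. A subbundle $E\subseteq\O(T)(m)$ is $T$-stable, meaning $\Delta E\subseteq\O(T)\otimes E$, if and only if $E^\perp\subseteq C(m)$ is a left ideal. For a subtorus $K$, the algebra $C_K(m|_{N'})$ is a subalgebra of $C(m)$.

\begin{lemma}\label{lem:clifford}
Let $R=k$ be a field and $V$ the odd part of $\Lie T$.
\begin{enumerate}
\item Squaring is a quadratic map $Q:V\to N_k$, and $C(m)$ is the Clifford algebra generated by $V$ with relations $\theta^2=\pair{m}{Q(\theta)}$.
\item For each ordered basis $(\theta_i)$ of $V$ there are coordinates in which the $t^m\xi_J$ are dual, up to sign, to the increasing products $\theta_J\in C(m)$.
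\item Subtori with lattice $N'$ correspond to subspaces $V'\subseteq V$ with $Q(V')\subseteq N'_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The square of an odd invariant derivation is an even invariant derivation, hence an element of $N_k$. This gives the relations in (a). The product $\theta_J$ kills $\n^{|J|+1}$ and acts by contraction on $\n^{|J|}/\n^{|J|+1}$. So the $\theta_J$ form a basis of $C(m)$, proving (a). Let $f_{m,J}$ be the dual basis. By the Leibniz rule, $f_{m,J}f_{m',J'}$ is $\pm f_{m+m',J\cup J'}$ if $J\cap J'=\varnothing$, and zero otherwise. This proves (b).

Given $V'$ as in (c), choose a basis of $V$ containing one of $V'$, and define $K$ by $t^m=1$ for $m\in N'^\perp$ and $\xi_i=0$ for $\theta_i\notin V'$. The map $\O(T)\to\O(K)$ is dual to inclusions of Clifford algebras, compatible with the antipode $\theta\mapsto-\theta$, so $K$ is a subgroup. By (a) applied to $K$, every subtorus arises in this way.
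\end{proof}

\section{Toric superschemes}

\subsection{Families and their fans}

\begin{definition}
A \textit{toric superscheme} over $S$ consists of a supertorus $T$, an odd subtorus $H$, a flat, separated, finitely presented $S$-superscheme $X$ with a $T$-action, and an equivariant open immersion $T/H\to X$. We require that each geometric fiber of $X$ be normal and contain that of $T/H$ as a dense subset. A \textit{toric morphism} is a homomorphism $\phi:T\to T'$ with $\phi(H)\subseteq H'$, together with an extension $X\to X'$ of the induced map $T/H\to T'/H'$.
\end{definition}

Over a field we say \textit{toric supervariety}; over $\CC$ this is the category of \cite{J2}. When $T$ and $H$ are fixed, we identify embeddings which are isomorphic through the identity of $T/H$.

The fan may vary with the fiber, as one sees by deleting the origin from a closed fiber of $\AA^1_S$. We allow for this as follows.

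\begin{definition}
A \textit{fan over $S$} is a locally finite family of open subsets $S_\sigma\subseteq S$, indexed by the cones in $N_\RR$ and with quasi-compact inclusion maps, such that $\Sigma_s=\{\sigma\mid s\in S_\sigma\}$ is a fan for every $s\in S$.
\end{definition}

\begin{proposition}\label{prop:cover}
Let $X$ be a toric superscheme. For each $s\in S$ there is a fan $\Sigma_s$ such that the normalization of the reduced geometric fiber is a homeomorphism from the toric variety of $\Sigma_s$. These fans form a fan over $S$. The union $U_\sigma$, over $s\in S_\sigma$, of the images of the charts $X(\sigma)$ is open in $X$ and affine over $S_\sigma$.
\end{proposition}

The proof uses only ordinary schemes and is given in Appendix \ref{app}. Since $T$ and $T_N$ have the same underlying space, $U_\sigma$ is $T$-stable.

\subsection{Decorations of a ray}

\begin{definition}\label{def:chart}
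Let $u\in N$ be primitive. A \textit{$u$-chart} is a graded subalgebra $A\subseteq B$ which locally on $S$ has the form
$$A=R[t_1,t_2^{\pm1},\dots,t_d^{\pm1},t_1^{\ell_1}\xi_1,\dots,t_1^{\ell_q}\xi_q],$$
for some \textit{exponents} $\ell_i\geq0$ and some coordinates on $B$ in which the weight of $t_j$ pairs with $u$ to $\delta_{1j}$.
\end{definition}

Thus $A(m)$ is spanned by the $t^m\xi_J$ with $\ell(J)\leq\pair mu$. Over any base, let $V$ be the dual of the weight zero part of $\n/\n^2$, formed in $\O(T)$. The \textit{flag} of $A$ consists of the subbundles $V_n\subseteq V$ on which the $\xi_i$ with $\ell_i\leq n$ vanish. It carries the same information as $\gr_\n A\subseteq\gr_\n B$. Over a field, $V_n=V\cap A(m)^\perp$ whenever $\pair mu=n$. If moreover $A$ is $T$-stable, this is the space of $\theta$ which kill $A(m)$ under right translation, so it is the flag of \cite{J2}.

\begin{lemma}\label{lem:normalform}
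Fix coordinates and exponents as in Definition \ref{def:chart}. The $u$-charts with the resulting flag are the algebras $R[\tau_1,\tau_2^{\pm1},\dots,\tau_d^{\pm1},\zeta_1,\dots,\zeta_q]$, where
$$\tau_j=t_j\Big(1+\sum_{\ell(J)>\delta_{1j}}a_{jJ}\xi_J\Big),\qquad\zeta_i=t_1^{\ell_i}\Big(\xi_i+\sum_{|J|\geq2,\ \ell(J)>\ell_i}c_{iJ}\xi_J\Big)$$
are even and odd, respectively. The coefficients $a_{jJ},c_{iJ}\in R$ are determined by the chart.
\end{lemma}

\begin{proof}
The elements $\tau_j$ and $\tau_1^{-\ell_i}\zeta_i$ are coordinates, so these algebras are charts with the given flag. Conversely, let $A$ be such a chart. Since we know $\gr_\n A$, we have a decomposition
$$B(m)=A(m)\oplus\Span\{t^m\xi_J\mid\ell(J)>\pair mu\}$$
compatible with the $\n$-adic filtration. The projections of $t_j$ and $t_1^{\ell_i}\xi_i$ to $A$ are the unique elements of $A$ of the displayed form. They generate a chart contained in $A$ with the same associated graded algebra, hence equal to $A$.
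\end{proof}

\begin{definition}\label{def:decoration}
A \textit{decoration} of a ray $\rho$ is a pair $(K_\rho,F_\rho)$, where $K_\rho\supseteq H$ is a subtorus with lattice $\ZZ u_\rho$, and $F_\rho\subseteq\O(K_\rho/H)$ is a $K_\rho$-stable $u_\rho$-chart with positive exponents. We write $I_{\rho,n}=F_\rho(n)^\perp\subseteq C_{K_\rho}(n)$.
\end{definition}

The left ideals $I_{\rho,n}$ determine $F_\rho$, and only those with $0<n<\sum\ell_i$ carry information.

\begin{proposition}\label{prop:slice}
Decorations of $\rho$ correspond bijectively to $T$-stable $u_\rho$-charts $A_\rho\subseteq B$, by the rule $A_\rho(m)^\perp=C(m)I_{\rho,\pair m{u_\rho}}$. The correspondence preserves flags.
\end{proposition}

\begin{proof}
We work locally. Let $(K,F)$ be a decoration, and write $T=W\times K$ as in Lemma \ref{lem:product}. Then $A=\O(W)\otimes F$ is a $u_\rho$-chart with the same flag as $F$, and
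$$A=\{f\in\O(T)\mid(\Delta f)|_{T\times K}\in\O(T)\otimes F\}.$$
Here $\subseteq$ follows from $K$-stability of $F$, and $\supseteq$ follows by restricting to $W\times K$. So $A$ is independent of $W$ and $T$-stable. The formula also shows that $A(m)$ is the annihilator of $C(m)I_{\rho,\pair m{u_\rho}}$, and the same holds on each fiber. Nakayama's lemma gives the stated rule.

Conversely, let $A$ be a $T$-stable chart, and extend its coordinates to $T$. The weights in $\rho^\perp$ give a $T$-stable subalgebra $A^0=R[t_2^{\pm1},\dots,t_d^{\pm1},\xi_i\mid\ell_i=0]$. The stabilizer $K$ of the base point of $\Spec A^0$ is defined by $t_j=1$ for $j\geq2$ and $\xi_i=0$ for $\ell_i=0$. It is a subtorus with lattice $\ZZ u_\rho$ which contains $H$. The fiber of $\Spec A\to\Spec A^0$ over the base point has algebra $F=R[t_1,t_1^{\ell_i}\xi_i\mid\ell_i>0]$, so $(K,F)$ is a decoration. The orbit map identifies $W$ with $\Spec A^0$, so the action identifies $W\times\Spec F$ with $\Spec A$. The two constructions are therefore inverse.
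\end{proof}

\subsection{Decorated fans}
Suppose the rays of a cone $\sigma$ are decorated. Put
$$I_\sigma(m)=B(m)^\perp+\sum_{\rho\in\sigma(1)}C(m)I_{\rho,\pair m{u_\rho}},\qquad P_\sigma(m)=C(m)/I_\sigma(m),\qquad A_\sigma=B\cap\bigcap_{\rho\in\sigma(1)}A_\rho.$$
The module $P_\sigma(m)$ is finitely presented, commutes with base change, and vanishes for $m\notin\sigma^\vee$. Its dual is $A_\sigma(m)$. Over a field, put $V_\sigma=\h+\sum_{\rho\in\sigma(1)}V_{\rho,0}$.

\begin{definition}\label{def:decfan}
A \textit{decorated fan} over $S$ consists of a supertorus $T$, an odd subtorus $H$, a fan over $S$, and a decoration of each ray $\rho$ over $S_\rho$, such that for every cone $\sigma$:
\begin{enumerate}
\item the modules $P_\sigma(m)$ are locally free on $S_\sigma$;
\item at each $s\in S_\sigma$ with residue field $k$ of characteristic $0$, we have $Q(V_\sigma)\subseteq\sum_{\rho\in\sigma(1)}ku_\rho$.
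\end{enumerate}
\end{definition}

The next lemma explains the role of the characteristic. The one after it reduces (a) to finitely many conditions.

\begin{lemma}\label{lem:index}
For $s\in S_\sigma$, the set $M_\sigma(s)$ of $m\in\sigma^\perp\cap M$ such that $P_\sigma(m)$ has nonzero fiber at $s$ is a subgroup of $\sigma^\perp\cap M$. Condition (b) holds if and only if this subgroup has finite index for every $s\in S_\sigma$.
\end{lemma}

\begin{proof}
We work over the residue field. The ideal $I_{\rho,0}$ is generated by $V_{\rho,0}$, so $I_\sigma(m)=C(m)V_\sigma$ for $m\in\sigma^\perp$. This is a proper left ideal if and only if $\pair m{Q(V_\sigma)}=0$. In characteristic $p$ the resulting subgroup contains $p(\sigma^\perp\cap M)$. In characteristic $0$ it is saturated, so it has finite index exactly when all of $\sigma^\perp\cap M$ kills $Q(V_\sigma)$.
\end{proof}

\begin{lemma}\label{lem:finite}
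Let the rays of $\sigma$ be decorated over $S$, and let $L\geq1$ bound the sum of the exponents of each. For each face $\tau\leq\sigma$ fix a subgroup $M_\tau\subseteq\tau^\perp\cap M$ of finite index. Consider the statement
\begin{equation}\label{eq:free}
P_\tau(m)\text{ is locally free, and has no zero fiber if }m\in M_\tau.
\end{equation}
There is a finite set $\Phi$ of pairs $(\tau,m)$, depending only on $\sigma$, $L$ and the $M_\tau$, such that \eqref{eq:free} for the pairs in $\Phi$ implies \eqref{eq:free} for all pairs. In that case the rank of $P_\tau(m)$ depends only on $m$ modulo $M_\tau$, and for $m\in M_\tau$ there is locally an even unit $f$ of $A_\tau$ of weight $m$ with $f(e)=1$.
\end{lemma}

\begin{proof}
First put in $\Phi$ the pairs $(\tau,m)$ with $m$ in a basis of $M_\tau$. For such a pair, $1\in C(m)$ is nonzero in each fiber of the cyclic module $P_\tau(m)$. So locally there is an even $f\in A_\tau(m)$ with $f(e)=1$. For $\rho\in\tau(1)$ we have $m\in\rho^\perp$, so $f$ is a unit of the chart $A_\rho$. Multiplication by $f$ therefore identifies $B(m')$ and its subbundles $A_\rho(m')$ with the corresponding modules in weight $m'+m$. Hence $P_\tau(m')\cong P_\tau(m'+m)$ locally, for all $m'$. Products of these units and their inverses handle all $m\in M_\tau$.

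Now let $m\in\tau^\vee$, and let $v$ be the sum of those $u_\rho$, for $\rho\in\tau(1)$, with $\pair m{u_\rho}<L$. Let $\tau'$ be the face with $v$ in its relative interior. The remaining rays have $A_\rho(m)=B(m)$, so $P_\tau(m)=P_{\tau'}(m)$. The set $\{m\in\tau'^\vee\cap M\mid\pair mv\leq L|\sigma(1)|\}$ is finite modulo $\tau'^\perp$, hence modulo $M_{\tau'}$. There are finitely many possible $v$, so it suffices to add representatives of these classes to $\Phi$.
\end{proof}

\subsection{Classification of objects}

\begin{proposition}\label{prop:tofan}
Every toric superscheme determines a decorated fan, for which $U_\sigma=\Spec A_\sigma$ over $S_\sigma$.
\end{proposition}

\begin{proof}
Work over an affine open subset of $S_\sigma$, and write $U_\sigma=\Spec E_\sigma$. The algebra $E_\sigma$ is graded, flat and finitely presented. Choose a presentation by homogeneous generators and relations. Gordan's lemma then shows that $E_\sigma(0)$ is a finitely presented algebra, over which each $E_\sigma(m)$ is a finitely presented module. A function of weight $0$ vanishing at $e$ vanishes at all points of the dense subset $T/H$, so it is nilpotent. Thus $E_\sigma(0)$ is finitely presented as an $R$-module, and all $E_\sigma(m)$ are locally free of finite rank.

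The map $E_\sigma(m)\to B(m)$ is injective on geometric fibers by $(S_1)$, so it is the inclusion of a $T$-stable subbundle. Over a field, a nonzero $T$-stable subspace of $B(m)$ contains an $f$ with $f(e)\neq0$, because its annihilator is a proper left ideal. Consequently
\begin{equation}\label{eq:reduced}
(E_\sigma\otimes k)_{\mathrm{red}}=\Span\{t^m\mid E_\sigma(m)\otimes k\neq0\}\subseteq k[M]
\end{equation}
for each residue field $k$. The normalization of this ring is $k[\sigma^\vee\cap M]$. In particular $E_\sigma(m)=0$ for $m\notin\sigma^\vee$.

We claim that $E=E_\rho$ is a $u_\rho$-chart. First let $R=k$ be a field, and let $\mathfrak j\subseteq E$ be generated by the odd part. Over the algebraic closure, the regular locus is open and $T_N$-stable, and it meets both orbits by $(R_1)$. So it is everything. It follows, already over $k$, that $E/\mathfrak j=k[\rho^\vee\cap M]$, that $\mathfrak j/\mathfrak j^2$ is torsion-free, and that $\gr_{\mathfrak j}E=\bigwedge(\mathfrak j/\mathfrak j^2)$. A finite graded torsion-free module over $k[t_1,t_2^{\pm1},\dots,t_d^{\pm1}]$ has a homogeneous basis, whose weights may be taken to be multiples of the weight of $t_1$. Lift the $t_j$ and this basis to homogeneous elements $t_j,\zeta_i$ of $E$, with $t_j(e)=1$. These generate $E$ freely, with $t_2,\dots,t_d$ inverted. The element $\zeta_i$ has the weight of $t_1^{\ell_i}$, where $\ell_i\geq0$ by the previous paragraph. Since $B=E[t_1^{-1}]$, the claim holds over $k$.

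For general $R$, lift these generators and $t_2^{-1},\dots,t_d^{-1}$ from one fiber to a neighborhood. Rescale so that $t_j(e)=1$, and subtract $\zeta_i(e)t_1^{\ell_i}$ from $\zeta_i$. After shrinking, the $t_j$ and $t_1^{-\ell_i}\zeta_i$ are coordinates on $B$, and $t_2,\dots,t_d$ are units of $E$. We obtain a chart contained in $E$ and equal to it on one fiber. Equality need only be tested in the weights of $t_1^n$ for $0\leq n\leq\sum\ell_i$, so it holds on a neighborhood. This proves the claim, and Proposition \ref{prop:slice} supplies decorations with $A_\rho=E_\rho$.

In each geometric fiber of $U_\sigma$, the complement of $T/H$ and the $U_\rho$ has codimension at least $2$. By $(S_2)$, the map
$$B(m)/E_\sigma(m)\longrightarrow\bigoplus_{\rho\in\sigma(1)}B(m)/A_\rho(m)$$
is injective on fibers. Its dual is therefore surjective, which says that $I_\sigma(m)=E_\sigma(m)^\perp$. Hence $P_\sigma(m)=E_\sigma(m)^*$ is locally free and $E_\sigma=A_\sigma$. By \eqref{eq:reduced}, each element of $\sigma^\perp\cap M$ has a positive multiple in $M_\sigma(s)$. Lemma \ref{lem:index} gives condition (b).
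\end{proof}

\begin{proposition}\label{prop:fromfan}
For every decorated fan, the $S_\sigma$-superschemes $U_\sigma=\Spec A_\sigma$ glue to a toric superscheme with that decorated fan.
\end{proposition}

\begin{proof}
By condition (a), $A_\sigma$ is a flat $T$-stable subalgebra of $B$ whose formation commutes with base change. Fix $s\in S_\sigma$ and put $M_\tau=M_\tau(s)$ for $\tau\leq\sigma$. On a small affine neighborhood $\Spec R$ of $s$, all our algebras have coordinates and \eqref{eq:free} holds on $\Phi$. The groups, the decorations and these finitely many conditions descend to a finitely generated subring of $R$. By Lemma \ref{lem:finite}, in proving finite presentation we may assume that $R$ is Noetherian.

For each face $\tau$, choose $m_\tau\in M_\tau$ with $\pair{m_\tau}{u_\rho}\geq L$ for all $\rho\in\sigma(1)\setminus\tau(1)$. Let $f_\tau\in A_\tau(m_\tau)=A_\sigma(m_\tau)$ be as in Lemma \ref{lem:finite}. It is a unit of $A_\tau$, and a high power of it multiplies any given element of $A_\tau$ into $A_\sigma$. Thus
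\begin{equation}\label{eq:loc}
A_\tau=A_\sigma[f_\tau^{-1}].
\end{equation}
Let $A'\subseteq A_\sigma$ be generated by the $f_\tau$, together with such units, and their inverses, for a basis of $M_\sigma$. The weights of these generators span the cone $\sigma^\vee$. So $R[\sigma^\vee\cap M]\otimes\bigwedge(\xi_1,\dots,\xi_q)\subseteq\gr_\n B$ is a finite $A'$-module, and so is its submodule $\gr_\n A_\sigma$. Since $\n$ is nilpotent, $A_\sigma$ is finite over $A'$. It is therefore finitely presented over $R$.

By \eqref{eq:loc} we may glue $U_\sigma$ to $U_{\sigma'}$ along the restriction of $U_\tau$ to $S_\sigma\cap S_{\sigma'}$, where $\tau=\sigma\cap\sigma'$. By the separation lemma for cones we may choose $m_\tau$ so that $-m_\tau$ serves for $\sigma'$. Then $f_\tau^{-1}\in A_{\sigma'}$, so $A_\sigma\otimes A_{\sigma'}\to A_\tau$ is surjective. The result $X$ is thus separated, flat and finitely presented, and $T$ acts on it.

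Finally, let $R=k$ be an algebraically closed field. The orbit $T/H$ is dense because $A_\sigma\subseteq B$. We have seen that $k[\sigma^\vee\cap M]$ is a finite birational extension of $(A_\sigma)_{\mathrm{red}}$. So the fiber has the prescribed fan, and the complement $Z\subseteq U_\sigma$ of $T/H$ and the $U_\rho$ has codimension at least $2$. Away from $Z$ the superscheme is regular. By definition $A_\sigma=\Gamma(U_\sigma\setminus Z,\O)$, so $H^0_Z(\O)=H^1_Z(\O)=0$, and the depth is at least $2$ at every point of $Z$. Hence the fiber is normal.
\end{proof}

\subsection{Toric morphisms}
A homomorphism $\phi:T\to T'$ carries $T_N$ into $T_{N'}$. Indeed, the translation action of $T_N$ on the locally free module $\O(T')(0)$ is trivial on each fiber, hence trivial. We obtain a locally constant map $\phi^\circ:N\to N'$ and algebra homomorphisms $\phi_*:C_T(m'\circ\phi^\circ)\to C_{T'}(m')$. We state the next definition where $\phi^\circ$ is constant.

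\begin{definition}\label{def:morphism}
A \textit{morphism of decorated fans} is a homomorphism $\phi:T\to T'$ with $\phi(H)\subseteq H'$, such that:
\begin{enumerate}
\item for every $s\in S$, each cone of $\Sigma_s$ is mapped by $\phi^\circ$ into a cone of $\Sigma'_s$;
\item if $\phi^\circ(u_\rho)\in\sigma'$, then $\phi_*(I_{\rho,\pair{m'}{\phi^\circ(u_\rho)}})\subseteq I'_{\sigma'}(m')$ over $S_\rho\cap S'_{\sigma'}$, for all $m'\in M'$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:tofan} and \ref{prop:fromfan} match the objects, compatibly with base change. An extension $X\to X'$ of $\phi$ is unique, because $A_\sigma\subseteq B$ and $X'$ is separated. It remains to decide when it exists. The left ideals $I_\rho(m)$ and $I'_{\sigma'}(m')$ are subbundles, so (b) is equivalent by duality to $\phi^*A'_{\sigma'}\subseteq A_\rho$.

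Suppose (a) and (b) hold. If $\phi^\circ(\sigma)\subseteq\sigma'$, intersecting over the rays of $\sigma$ gives $\phi^*A'_{\sigma'}\subseteq A_\sigma$ over $S_\sigma\cap S'_{\sigma'}$. The resulting maps are defined on an open cover of $X$ by (a), and they glue by uniqueness.

Conversely, suppose the extension exists, and pass to a geometric fiber. By Proposition \ref{prop:cover}, a cocharacter $v\in N$ has a limit in $U_\sigma$ if and only if $v\in\sigma$. Take $v$ in the relative interior of $\sigma$, so that its limit lies in the closed orbit of $U_\sigma$. Then $\phi^\circ(v)$ has a limit in $X'$, so it lies in some cone $\sigma'$. For any such $\sigma'$, the preimage of $U'_{\sigma'}$ is a $T_N$-stable open set meeting that closed orbit, so it contains $U_\sigma$. Taking limits again gives $\phi^\circ(\sigma)\subseteq\sigma'$, which is (a). For $\sigma=\rho$, we have shown that $U_\rho$ maps into $U'_{\sigma'}$ over $S_\rho\cap S'_{\sigma'}$, which is (b).
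\end{proof}

\begin{remark}
It suffices to test (b) on the weights of a finite set of generators of $A'_{\sigma'}$. Since the equivalence commutes with base change, it passes to the associated \'etale stacks, and so classifies forms for non-split supertori as well. As in the ordinary case \cite{Wedhorn}, their total spaces must then be allowed to be algebraic spaces.
\end{remark}

\section{Toric supervarieties over a field}

Over a field, condition (a) of Definition \ref{def:decfan} is vacuous, and condition (b) involves only the flags. What remains is to list the decorations of a single ray.

\subsection{Decorations with a given flag}
Write $\partial_a=\partial/\partial\xi_a$.

\begin{definition}\label{def:Z}
Let $\ell=(\ell_1,\dots,\ell_q)$ be positive integers. The affine scheme $Z_\ell$ has as its points over an ordinary ring $R$ the tuples
$$\eta_i=\xi_i+\sum_{|J|\geq3\text{ odd},\ \ell(J)>\ell_i}c_{iJ}\,\xi_J\qquad(c_{iJ}\in R)$$
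such that $\partial_a\eta_i\in\Span\{\eta_J\mid\ell(J)\leq\ell_i\}$ for all $a$ and $i$. We call $\eta_i-\xi_i$ the \textit{tail} of $\eta_i$.
\end{definition}

The products $\eta_J$ differ from the basis $\xi_J$ by a unitriangular matrix, so these are polynomial equations over $\ZZ$. They can be solved recursively. Say that $j$ is \textit{lighter} than $i$ if $\ell_j<\ell_i$.

\begin{lemma}\label{lem:socle}
Fix $i$, and suppose the lighter $\eta_j$ satisfy their equations. Let $\Lambda$ be the exterior algebra on the lighter $\xi_j$, and let $G$ be the span of the products $\eta_J$ of lighter elements with $\ell(J)\leq\ell_i$. Then the tails for which $\eta_i$ satisfies its equations lie in $\Lambda$, and they correspond bijectively to the odd elements of $\Lambda/G$ killed by all $\partial_a$.
\end{lemma}

\begin{proof}
By induction the lighter $\eta_j$ lie in $\Lambda$, and by the Leibniz rule $G$ is stable under the $\partial_a$. A set $J$ of even cardinality with $\ell(J)\leq\ell_i$ consists of lighter indices. So the equations for $\eta_i$ say that all derivatives of its tail lie in $G$. The tail then lies in $\Lambda$, since a variable in a monomial of degree at least $3$ survives differentiation by another of its variables. Finally, the monomials $\xi_J\in\Lambda$ with $\ell(J)>\ell_i$ span a complement to $G$, and none of them has degree $1$.
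\end{proof}

\begin{lemma}\label{lem:abelian}
Let $R$ be an ordinary ring and $K=\GG_m\times\GG_a^{0|q}$. The $K$-stable charts in $\O(K)$ with positive exponents $\ell$ and the coordinate flag are the algebras $R[t,t^{\ell_1}\eta_1,\dots,t^{\ell_q}\eta_q]$ for $(\eta_i)\in Z_\ell(R)$, each occurring once.
\end{lemma}

\begin{proof}
Stability means stability under the $\partial_a$. By Lemma \ref{lem:normalform} it suffices to show that a stable chart $F$ has $\tau=t$. The module $F(1)$ has a basis consisting of $\tau$ and the $\zeta_i$ with $\ell_i=1$. For these $i$, parity and evaluation at $e$ give $\partial_i\zeta_j=\delta_{ij}\tau$ when $\ell_j=1$, and hence $\partial_i\tau=\partial_i^2\zeta_i=0$. For any $a$, write $\partial_a\tau=\sum_{\ell_j=1}b_j\zeta_j$. Then $b_i\tau=\partial_i\partial_a\tau=-\partial_a\partial_i\tau=0$. So every $\partial_a$ kills $\tau$, and $\tau=t$.
\end{proof}

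\begin{proof}[Proof of Theorem \ref{thm:field}]
Condition (b) is Definition \ref{def:decfan}(b). So we fix a ray and drop it from the notation. By Lemma \ref{lem:clifford}(c), the subtorus $K$ is equivalent to a subspace $V_0\supseteq\h$ with $Q(V_0)\subseteq ku$.

Let $(K,F)$ be a decoration, and suppose $Q(\theta)\neq0$ for some $\theta\in V_0$. Let $F_+\subseteq F$ be the ideal of positive weights. The weight $n$ part of $F_+/F_+^2$ has even dimension $\delta_{1n}$ and odd dimension $\dim V_{n-1}/V_n$. If $n\neq0$ in $k$, then $\theta$ acts on it by an odd automorphism, so these dimensions agree. Moreover $V_1$ lies in the proper left ideal $I_1$, so $Q(V_1)=0$. This proves that (a) is necessary.

Now let a flag satisfy (a). Choose a basis $(\theta_i)$ of $V_0$ and numbers $\ell_1\leq\ell_2\leq\cdots\leq\infty$ such that $V_n$ is spanned by the $\theta_i$ with $\ell_i>n$. The finite $\ell_i$ form the list $\ell$. Use the coordinates of Lemma \ref{lem:clifford}(b) on $K$; then $t$ and the $\xi_i$ with $\ell_i<\infty$ are coordinates on $K/H$. Whenever $nQ(V_0)=0$, the algebra $C_K(n)$ is an exterior algebra, and $\theta_a$ acts on $\O(K)(n)$ as $\partial_a$.

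If $Q(V_0)=0$, Lemma \ref{lem:abelian} applied to $K/H$ identifies the decorations having this flag with $Z_\ell(k)$. Suppose $Q(V_0)\neq0$. Then $C_K(1)V_1$ is a left ideal of codimension $2$, so for any decoration it equals $I_1$. Thus $F(1)$ must be the stable subspace spanned by $t$ and $t\xi_1$. The other generators in Lemma \ref{lem:normalform} have weights which vanish in $k$, so $\theta_a$ acts on them as $\partial_a$. Stability is therefore again expressed by the equations of $Z_\ell$, in which the tail of $\eta_1$ vanishes by Lemma \ref{lem:socle}. Since $Z_\ell(k)$ contains the origin, (a) is sufficient.

Finally, suppose \eqref{eq:window} holds. Then $J$ consists of indices lighter than $i$. Taking $\eta_i=\xi_i+\xi_J$ and all other tails zero gives a second point of $Z_\ell(k)$. Conversely, given a point other than the origin, take $i$ with nonzero tail and $\ell_i$ minimal. The space $G$ of Lemma \ref{lem:socle} is then spanned by monomials, so every monomial $\xi_J$ in this tail satisfies \eqref{eq:window}.
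\end{proof}

The smallest solution of \eqref{eq:window} has $\ell=(1,1,1,2)$, which is \cite[Example 4.16]{J2}.

\subsection{The homologically regular case}
At the origin of $Z_{\ell(\rho)}$, Lemma \ref{lem:clifford}(b) gives
\begin{equation}\label{eq:linear}
I_\rho(m)=\sum_{\ell(J)>\pair m{u_\rho}}C(m)\,\theta_J,
\end{equation}
where $(\theta_i)$ is a basis of $V_{\rho,0}$ ordered as in the last proof. By \cite[Proposition/Definition 4.18(b)]{J2}, a toric supervariety over $\CC$ is $(HR_1)$ when each $A_\rho$ is generated by the spaces $(C(m)W)^\perp$, where $n=\pair m{u_\rho}\geq0$ and $W\supseteq V_{\rho,n}$ is a subspace of codimension at most $1$ in $V_{\rho,0}$.

\begin{corollary}\label{cor:HR1}
The category of $(HR_1)$ toric supervarieties over $\CC$ is equivalent to the following one. Its objects are the flagged fans satisfying (a) and (b) of Theorem \ref{thm:field}. A morphism is a map of fans $\phi^\circ$ together with a linear map $\psi:V\to V'$, such that $Q'\circ\psi=\phi^\circ\circ Q$, $\psi(\h)\subseteq\h'$, and
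$$\psi(\theta_{j_1})\cdots\psi(\theta_{j_r})\in C'(m')\h'+\sum_{\rho'\in\sigma'(1)}I'_{\rho'}(m')$$
whenever $\phi^\circ(u_\rho)\in\sigma'$ and $\theta_{j_1},\dots,\theta_{j_r}$ are basis vectors of $V_{\rho,0}$ with $j_1<\dots<j_r$ and $\ell_{j_1}+\dots+\ell_{j_r}>\pair{m'}{\phi^\circ(u_\rho)}$. Here $I'_{\rho'}(m')$ is given by \eqref{eq:linear}.
\end{corollary}

\begin{proof}
Homomorphisms $T\to T'$ correspond to pairs $(\phi^\circ,\psi)$ compatible with $Q$, by the theory of Harish-Chandra pairs. So we need only check that the $(HR_1)$ chart is the one given by \eqref{eq:linear}. Let $W$ and $n$ be as above, and let $\ell(J)>n$. If the last factor of $\theta_J$ lies in $V_{\rho,n}$, then $\theta_J\in C(m)W$. Otherwise $|J|\geq2$ and no factor lies in $\h$, so $Q(V_{\rho,0})=0$ by Theorem \ref{thm:field}(a). Then $\theta_J\in C(m)W$ because $\bigwedge^2(V_{\rho,0}/W)=0$. Hence the chart of \eqref{eq:linear} contains every $(C(m)W)^\perp$. Conversely, each of its coordinate generators lies in such a space, with $W$ equal to $V_{\rho,0}$ or spanned by all but one of the $\theta_i$.
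\end{proof}

\subsection{Examples}
The first two examples are $(HR_1)$ toric supervarieties over $\CC$ whose flagged fans are excluded by \cite[Definition 4.23]{J2}.

\begin{example}\label{ex:nonnormal}
Let $\sigma$ be spanned by the basis $e_1,e_2$ of $N=\ZZ^2$. Let $Q(a\theta_1+b\theta_2)=ab\,e_1$ and $H=1$. Decorate $e_1$ by $\CC\theta_1$ with exponent $2$, and $e_2$ by $\CC\theta_2$ with exponent $1$. Theorem \ref{thm:field} gives a toric supervariety, which has large orbits. The ideal $I_\sigma(1,0)$ contains $\theta_1\theta_2+\theta_2\theta_1=1$, while $I_\sigma(2,0)=C(2,0)\theta_2$ is proper. By \eqref{eq:reduced}, the reduced coordinate ring contains $t_1^2$ but not $t_1$. So the underlying variety of a normal supervariety need not be normal, contrary to \cite[Lemma 3.12]{J2}.
\end{example}

\begin{example}\label{ex:spinor}
Assuming that the underlying variety is normal does not remove the discrepancy. Let $Q_0$ be a nondegenerate quadratic form on $V=\CC^8$. We recall some facts from \cite[Chapters III and IV]{Chevalley}. The Clifford algebra is $\End(\Sp^+\oplus\Sp^-)$, where the two $8$-dimensional summands are orthogonal for a nondegenerate symmetric form $b$. Maximal isotropic subspaces $L\subseteq V$ correspond to isotropic lines $\CC s_L$ in $\Sp^+$ or $\Sp^-$. The product of a basis of $L$ acts as a multiple of $s\mapsto b(s_L,s)s_L$, and $L\cap L'\neq0$ if and only if $b(s_L,s_{L'})=0$.

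Fix a non-isotropic $s\in\Sp^+$, and choose $L_1,\dots,L_{15}$ such that the $s_{L_i}$ span $s^\perp\subseteq\Sp^+\oplus\Sp^-$. Let $N$ have basis $e_0,\dots,e_{15}$, and put $Q=Q_0e_0$ and $H=1$. Let $\sigma$ be spanned by all the $e_i$ and the $e_i+e_j-6e_0$ for $1\leq i<j\leq15$. For $i\geq1$, give the ray of $e_i$ the flag $L_i\supseteq0$, and give all other rays the zero flag. A face containing two of $e_1,\dots,e_{15}$ contains $e_0$, so Theorem \ref{thm:field} applies.

Let $m=(m_0,\dots,m_{15})\in\sigma^\vee\cap M$. If $m_0=0$, then $I_\sigma(m)$ lies in the augmentation ideal of $\bigwedge V$. If $m_0>0$ and $m_i\geq3$ for all $i\geq1$, then $I_\sigma(m)$ kills $s$. Otherwise some $m_i\leq2$ with $i\geq1$, all other $m_j\geq4$ for $j\geq1$, and $I_\sigma(m)\subseteq C(m)L_i$. In every case the ideal is proper, so the underlying variety is normal.

On the other hand, \cite[Lemma 4.22]{J2} at $m=(1,3,\dots,3)$ would give an isotropic subspace meeting every $L_i$ nontrivially. Enlarge it to a maximal one $L$. Then $s_L$ is orthogonal to $s^\perp$, so it is a multiple of $s$. This is impossible because $s$ is not isotropic.
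\end{example}

\begin{example}
In characteristic $p$, let $N=\ZZ$ and $Q(a\theta_1+b\theta_2)=a^2$. Then $k[t,t\xi_1,t^p\xi_2]$ is a decoration with $Q(V_0)\neq0$ and $\dim V_0/\h=2$. No such decoration exists in characteristic $0$.

There are also new cones, since any decorated rays may be combined. Suppose that $\pair m{Q(V_\sigma)}\neq0$ for some $m\in\sigma^\perp\cap M$, and that the toric supervariety lifts, with its action, to an ordinary local ring $R$. Some odd $\theta\in\sum_{\rho\in\sigma(1)}\Lie K_\rho$ has $\pair m{\theta^2}\in R^\times$. The left ideal $I_\sigma(pm)$ contains $\theta$, hence also the scalar $p\pair m{\theta^2}$. But $P_\sigma(pm)$ is free and nonzero, so $p=0$ in $R$.
\end{example}

\section{Moduli of toric supervarieties}

\subsection{Representability}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
By Theorem \ref{thm:main} we must represent the functor of decorated fans with constant fan $\Sigma$. Fix a ray and its exponents. The possible flags form a flag bundle over $S$. Locally on this bundle we may adapt the coordinates to the universal flag, and Lemma \ref{lem:normalform} then parameterizes the charts by an affine superspace. A chart is $T$-stable when $\Delta$ sends each of its finitely many generators into a given subbundle. This is a closed condition with finitely many equations. By Proposition \ref{prop:slice}, the decorations with these exponents are represented by a separated, finitely presented $S$-superscheme $D_\rho$.

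Next fix subgroups $M_\tau\subseteq\tau^\perp\cap M$ of finite index for $\tau\in\Sigma$. Let $\Phi$ be the union of the sets of Lemma \ref{lem:finite} over all cones, enlarged to contain representatives of each $(\tau^\perp\cap M)/M_\tau$. Fix $r:\Phi\to\ZZ_{\geq0}$ such that, for $m\in\tau^\perp$, we have $r(\tau,m)>0$ exactly when $m\in M_\tau$. On $\prod_\rho D_\rho$, require that $P_\tau(m)$ be locally free of total rank $r(\tau,m)$ for all $(\tau,m)\in\Phi$. Each requirement defines a finitely presented locally closed subscheme: on the open set where $r(\tau,m)$ generators suffice, it is the vanishing of a matrix of relations among that many generators.

By Lemmas \ref{lem:index} and \ref{lem:finite}, the intersection of these subschemes represents the decorated fans with the chosen exponents, groups $M_\tau(s)=M_\tau$ and ranks. By the same lemmas, these invariants are locally constant in any decorated fan. So the disjoint union over all choices represents the functor.
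\end{proof}

\begin{example}
These superschemes have odd directions which no classification over fields detects. For $T=\GG_m\times\GG_a^{0|3}$ and $\ell=(1,1,1)$ there is only one toric supervariety over each field. Over $R=k[\varepsilon]$ with $\varepsilon$ odd, the algebra $R[t,t\xi_1,t\xi_2,t(\xi_3+\varepsilon\xi_1\xi_2)]$ is a stable chart with the same flag. It differs from the constant one by Lemma \ref{lem:normalform}.
\end{example}

\subsection{Singularities}
Following \cite{Vakil}, a \textit{singularity type} is a class of pointed schemes under the equivalence relation generated by smooth morphisms. We first show that suitable exponents turn the equations of $Z_\ell$ into those of a complex. For a tuple of matrices $\alpha=(\alpha_1,\dots,\alpha_a)$, write $\alpha(z)=\sum z_i\alpha_i$.

\begin{proposition}\label{prop:complex}
Let $a\geq2$, and let $\ell$ have the entries $1,a,2a,4a,5a,7a$ with multiplicities $a,1,1,r_0,r_1,r_2$. Then $Z_\ell$ is isomorphic to the scheme of $r_1\times r_0$ matrices $\alpha_1,\dots,\alpha_a$ and $r_2\times r_1$ matrices $\beta_1,\dots,\beta_a,\gamma$ such that
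$$\beta(z)\alpha(z)=0,\qquad\gamma\,\alpha(z)=0$$
in commuting variables $z_1,\dots,z_a$.
\end{proposition}

\begin{proof}
Call the odd variables $x_1,\dots,x_a,y,y',w_0,w_1,w_2$ in the given order, where $w_i$ is a column of $r_i$ variables. Let $\Omega=\bigwedge(x,y,y')$ over an ordinary ring, and let $\Omega_n$ be spanned by its monomials of total exponent at most $n$. Thus $\Omega_{4a}=\Omega$. We apply Lemma \ref{lem:socle} repeatedly. For $x$, $y$, $y'$ and $w_0$ we have $G=\Lambda$, so their tails vanish.

For $w_1$ and $w_2$, the space $G$ has degree at most $1$ in the lighter generators of exponent at least $4a$. An odd monomial of degree at least $2$ in these generators has a derivative with the same property. So the tails also have degree at most $1$ in them.

For $w_1$ we have $G=\Omega\oplus\Omega_aw_0$. The even monomials outside $\Omega_a$ whose derivatives all lie in $\Omega_a$ are the $yx_i$. So the possible generators are the entries of $\eta=w_1+y\,\alpha(x)w_0$, with $\alpha$ arbitrary.

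For $w_2$ we have $G=\Omega\oplus\Omega_{3a}w_0\oplus\Omega_{2a}\eta$. A class in $\Lambda/G$ of the kind just described is represented uniquely by $g\eta+hw_0$, where the entries of $g$ and $h$ are even combinations of monomials outside $\Omega_{2a}$ and $\Omega_{3a}$, respectively. In particular $h=y'y\,h_0(x)$, with $h_0$ even and without constant term. Derivatives in $w_0$ and $w_1$ lie in $\Omega$ and impose nothing. For a derivative $\partial$ in $x_i$, $y$ or $y'$, the conditions are
$$\partial g\in\Omega_{2a},\qquad g\,\partial\big(y\,\alpha(x)\big)+\partial h\in\Omega_{3a}.$$
The first says that $g=y'(\beta(x)+y\gamma)$. For the second, note that $\Omega/\Omega_{3a}$ has basis $y'yx_J$ with $J\neq\varnothing$. The derivative in $y'$ imposes nothing, the derivative in $y$ gives $\gamma\,\alpha(x)=0$, and the derivative in $x_i$ gives
$$\beta(x)\alpha_i+\partial h_0/\partial x_i=0.$$
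The last equations force $h_0$ to be quadratic and determine it. They are solvable exactly when $\beta_i\alpha_i=0$ and $\beta_i\alpha_j+\beta_j\alpha_i=0$ for all $i,j$, that is, when $\beta(z)\alpha(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:murphy}]
The second assertion follows from the first by Lemma \ref{lem:abelian}. Vakil \cite[Main Theorem, M6]{Vakil} proved that every singularity type of finite type over $\ZZ$ occurs on the moduli space of stable sheaves on some projective space $\PP^{a-1}_\ZZ$. The stack of stable sheaves is a $\GG_m$-gerbe over that space. So a given type occurs on the algebraic stack $\mathrm{Coh}$ of coherent sheaves, at a sheaf $\F$ over some field $k$. After twisting, we may assume that $\F$ is $0$-regular. The $k[z]$-module $\Gamma_{\geq0}(\F)=\bigoplus_{i\geq0}H^0(\F(i))$ then has a linear minimal resolution, which begins
$$k[z](-2)^{r_2}\xrightarrow{\ \beta(z)^{\mathsf t}\ }k[z](-1)^{r_1}\xrightarrow{\ \alpha(z)^{\mathsf t}\ }k[z]^{r_0}.$$
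With $\gamma=0$, this is a point $c$ of the scheme $Z_\ell$ of Proposition \ref{prop:complex}. By minimality, the rows of the block matrix $(\alpha_1\mid\dots\mid\alpha_a)$ are independent. This is an open condition, and where it holds the equation $\gamma\,\alpha(z)=0$ is equivalent to $\gamma=0$. So near $c$, the scheme $Z_\ell$ parameterizes all complexes of the displayed shape.

A deformation of this complex over an Artinian local ring is exact in the middle and has flat cokernel, because it is exact in the middle on the closed fiber. By the local criterion for flatness, openness of flatness and properness of $\PP^{a-1}$, the cokernel sheaf is flat over a neighborhood of $c$. It defines a morphism from this neighborhood to $\mathrm{Coh}$. It suffices to show that this morphism is smooth at $c$.

Let $R'\to R$ be a surjection of Artinian local rings, whose residue field we may take to be $k$. Take a deformation of the complex over $R$ with cokernel sheaf $\F_R$, and a flat lift $\F'$ of $\F_R$ to $R'$. By cohomology and base change, $\Gamma_{\geq0}(\F')$ is flat and reduces to $\Gamma_{\geq0}(\F_R)$. The latter is the cokernel of our complex, since the natural map between these flat modules is bijective on the closed fiber. Lift its $r_0$ generators to $\Gamma_{\geq0}(\F')$. The module of relations among the lifts is flat and reduces to the module of relations over $R$, so the $r_1$ relations lift to generators of it. For the same reason the $r_2$ syzygies lift. This gives a lift of the complex with cokernel sheaf $\F'$, as required.
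\end{proof}

Theorem \ref{thm:murphy} concerns the bosonic truncations of the moduli superschemes. We do not know whether every singularity of a superscheme occurs on the moduli superschemes themselves.

\appendix
\section{Proof of Proposition \ref{prop:cover}}\label{app}

Put $Y=X_\bos$, a separated, finitely presented scheme over $S_\bos$. It carries an action of $T_N$ and contains $T_N$ as a fiberwise dense open subscheme, although it need not be flat. The proposition may be checked on $Y$, because a thickening of an affine scheme is affine. We now write $S$ for $S_\bos$.

\textbf{Step 1, the fibers.} Let $X'$ be a geometric fiber of $X$. The even part of $\O_{X'}$ is a direct summand, so it defines an ordinary $(S_2)$ scheme whose reduction is regular in codimension $1$. Its strictly henselian local rings have the same properties. In the spectrum of such a ring, the points lying on two irreducible components form a closed set of codimension at least $2$. By Hartshorne's theorem \cite{Hartshorne}, the spectrum of an $(S_2)$ local ring stays connected when such a set is removed. So it is irreducible, and the geometric fibers of $Y$ are unibranch.

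By Sumihiro's theorem \cite[Section 3.1]{CLS}, the normalization of the reduced geometric fiber at $s$ is the toric variety of a fan $\Sigma_s$. The normalization map is the unique extension of the identity of the torus, so it descends to a finite map $\nu_s:X(\Sigma_s)_{k(s)}\to Y_s$. Since the fiber is geometrically unibranch, $\nu_s$ is a universal homeomorphism. From here on we use only these properties of $Y$.

\textbf{Step 2, constructibility.} Suppose $S$ is Noetherian, and let $\eta$ be the generic point of an integral closed subscheme. Over a dense open part of that subscheme, $\nu_\eta$ spreads out to a finite surjection from $X(\Sigma_\eta)$ which is the identity on the torus. It is then $\nu_s$ on each fiber. So $s\mapsto\Sigma_s$ takes finitely many values, and $S_\sigma$ and $U_\sigma$ are constructible.

Density of the torus in the fiber and radiciality of $\nu_s$ are constructible conditions on $s$ \cite[9.5.3 and 9.6.1]{EGA}. The same spreading out therefore shows that our hypotheses on the fibers are constructible. By Noetherian approximation \cite[\S8]{EGA}, we may assume that $S$ is Noetherian.

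\textbf{Step 3, discrete valuation rings.} Let $D$ be a complete discrete valuation ring over $S$, with generic point $\eta$ and closed point $s$. The normalization $\widetilde Y$ of $(Y_D)_{\mathrm{red}}$ is finite over $Y_D$, and $T_N$ acts on it. Each component of its special fiber has dimension $d$, so it maps onto $Y_s$ and meets the torus. Hence the special fiber is irreducible.

We use the classification of \cite[Chapter IV, \S3]{KKMS}; see also \cite[Section 3.5]{BPS}. A normal, integral, separated $D$-scheme of finite type, with an action of $T_N$ extending translation on a dense torus in its generic fiber, comes from a fan in $N_\RR\times\RR_{\geq0}$. The rays outside $N_\RR\times0$ correspond to the components of the special fiber. In our case the only such ray is $0\times\RR_{\geq0}$. So every cone has the form $\sigma\times0$ or $\sigma\times\RR_{\geq0}$, and
$$\Sigma_s\subseteq\Sigma_\eta,\qquad\widetilde Y=X(\Sigma_s)_D\cup X(\Sigma_\eta)_\eta.$$
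The finite map $\widetilde Y\to Y_D$ restricts to $\nu_s$ and $\nu_\eta$, so it is a homeomorphism. Every specialization in $S$ or $Y$ is realized by some such $D$. Thus $S_\sigma$ and $U_\sigma$ are stable under generization, and by Step 2 they are open.

\textbf{Step 4, affineness.} Assume that $S=S_\sigma$ is affine. Let $\Gamma\subseteq X(\sigma)_S\times_SU_\sigma$ be the reduced closure of the diagonal torus. For each $D$ as above, Step 3 gives a finite map $X(\sigma)_D\to(U_\sigma)_D$. So a point of the torus over the fraction field of $D$ extends to a $D$-point of $X(\sigma)$ if and only if it extends to one of $U_\sigma$, and the two extensions correspond under this map. The valuative criterion may be tested on a dense open subset, so both projections from $\Gamma$ are proper.

Every point of $\Gamma$ is a specialization of a point of the torus along some $D$, so it lies on the graph of some $\nu_s$. Hence both projections are quasi-finite, and therefore finite. It follows that $\Gamma$ is affine and that $\Gamma\to U_\sigma$ is a finite surjection. By Chevalley's theorem on finite images of affine schemes, $U_\sigma$ is affine. \qed

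\begin{thebibliography}{99}

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \textit{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem{BPS} J.~I.~Burgos Gil, P.~Philippon and M.~Sombra, \textit{Arithmetic geometry of toric varieties. Metrics, measures and heights}, Ast\'erisque 360 (2014).

\bibitem{Chevalley} C.~Chevalley, \textit{The Algebraic Theory of Spinors}, Columbia University Press, 1954.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \textit{Toric Varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{GSS} M.~Gorelik, V.~Serganova and A.~Sherman, \textit{On the Grothendieck ring of a quasireductive Lie superalgebra}, preprint, 2022.

\bibitem{EGA} A.~Grothendieck, \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem{Hartshorne} R.~Hartshorne, \textit{Complete intersections and connectedness}, Amer. J. Math. 84 (1962), 497--508.

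\bibitem{HT} B.~Hassett and Yu.~Tschinkel, \textit{Geometry of equivariant compactifications of $\GG_a^n$}, Int. Math. Res. Not. (1999), 1211--1230.

\bibitem{J1} E.~Jankowski, \textit{Toric supervarieties with one odd dimension}, arXiv:2305.03213.

\bibitem{J2} E.~Jankowski, \textit{Reduced superschemes and the combinatorics of toric supervarieties}, arXiv:2502.15977.

\bibitem{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \textit{Toroidal Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Klyachko} A.~Klyachko, \textit{Equivariant bundles on toral varieties}, Math. USSR-Izv. 35 (1990), 337--375.

\bibitem{MZ} A.~Masuoka and A.~N.~Zubkov, \textit{On the notion of Krull super-dimension}, J. Pure Appl. Algebra 224 (2020); arXiv:1905.08219.

\bibitem{Payne} S.~Payne, \textit{Moduli of toric vector bundles}, Compos. Math. 144 (2008), 1199--1213.

\bibitem{Schmitt} T.~Schmitt, \textit{Regular sequences in $\ZZ_2$-graded commutative algebra}, J. Algebra 124 (1989), 60--118.

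\bibitem{Vakil} R.~Vakil, \textit{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\bibitem{Wedhorn} T.~Wedhorn, \textit{Spherical spaces}, Ann. Inst. Fourier 68 (2018), 229--256.

\end{thebibliography}

\end{document}
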